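\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\aq}{/\!\!/}
\newcommand{\SLm}[1]{\mathrm{SL}(#1,\C)}
\newcommand{\glm}[1]{\mathfrak{gl}(#1,\C)}
\newcommand{\slm}[1]{\mathfrak{sl}(#1,\C)}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\tS}{\widetilde{\mathfrak{S}}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cyc}{cyc}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\title[Minimal Coordinates and Their Syzygies]{Minimal Affine Coordinates and Their Syzygies for $\SLm{n}$ Character Varieties of Free Groups, for Large $n$}
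\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $r\geq 2$ and let $n\to\infty$. We count, degree by degree, the minimal generators, relations and higher syzygies of the invariants of $r$ matrices of size $n\times n$. In degree $m\sim\alpha n^2/4$, with $\alpha$ not an integer, each count divided by $r^m/m$ has an explicit limit. Generators have a sharp threshold at $\alpha=1$, relations are counted by Buchstab's function, and $i^{\text{th}}$ syzygies have a sharp threshold at $\alpha=i+1$. Using spin representations of symmetric groups, we also prove that the $\SLm{n}$ character variety of a rank $r$ free group needs at least $(r/10)^{n^2/2}e^{-o(n^2)}$ affine coordinates. Kuzmin's conjecture would make this bound optimal apart from the constant $10$.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to count the coordinates, equations and syzygies of the minimal affine embeddings of $\SLm{n}$ character varieties of free groups when $n$ is large.

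Fix $r\geq 2$, let $\X_r(n)=\SLm{n}^{\times r}\aq\SLm{n}$, and let $N_r(n)$ be the least $N$ for which $\X_r(n)$ is isomorphic to a closed subvariety of $\C^N$. Lawton \cite{La} computed $N_r(3)$. For general $n$, traces of words of length at most $n^2$ give an embedding, and Kuzmin's conjecture says that length $n(n+1)/2$ is enough. Counting words, one obtains
\[
\limsup_{n\to\infty}\frac{\log N_r(n)}{n^2}\leq \log r,
\]
and the conjecture would lower the right side to $\frac12\log r$. We show that nearly this many coordinates are needed.

\begin{thm}\label{embedding}
For every $r\geq 2$,
\[
\liminf_{n\to\infty}\frac{\log N_r(n)}{n^2}\geq \max\left\{\frac14\log r,\ \frac12\log\frac{r}{10}\right\}.
\]
\end{thm}

The first bound is part of a limit law for the whole minimal free resolution, Theorem \ref{main} below. The second comes from a construction of generators by projective representations.

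In the rest of this section we fix notation, review earlier work, and state the limit law with its corollaries. Section \ref{sec:threshold} shows that the ring of invariants is very close to a polynomial ring truncated in degree $n^2/4$. Section \ref{sec:syz} deduces the limit law in two reductions. Section \ref{sec:spin} constructs the additional generators and proves Theorem \ref{embedding}.

\subsection{Quotient Varieties and Their Betti Numbers}

Let $R=\C[\glm{n}^{\times r}]^{\SLm{n}}$, where the action is by simultaneous conjugation. This is a graded ring. Put
\[
E=R_+/R_+^2,\qquad e_m=\dim E_m .
\]
Every minimal homogeneous generating set has exactly $e_m$ elements of degree $m$. By \cite[Proposition 21]{La} and \cite[Proposition 3.3]{GL},
\begin{equation}\label{eq:N}
N_r(n)=\dim E-r .
\end{equation}
Let $S$ be the graded polynomial ring on a minimal homogeneous generating set, write $R=S/J$, and put
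\[
\beta_{i,m}=\dim\Tor_i^S(R,\C)_m\qquad(i\geq1).
\]
Thus $\beta_{1,m}$ is the number of minimal relations of degree $m$, and $\beta_{i,m}$ is the number of minimal $i^{\text{th}}$ syzygies of that degree. These numbers do not depend on the generating set.

\begin{rem}
The equivariant map $g\mapsto g-\frac1n\tr(g)\mathbf{I}$ from $\SLm{n}$ to $\slm{n}$ is \'etale at the identity. So $\X_r(n)$ at the trivial character and $\slm{n}^{\times r}\aq\SLm{n}$ at the origin have isomorphic completed local rings. The ring $R$ is a polynomial ring in $r$ variables over the coordinate ring of the latter quotient. Hence the sums $\sum_m\beta_{i,m}$ are the Betti numbers of the singularity of $\X_r(n)$ at the trivial character.
\end{rem}

\subsection{The Fundamental Theorems}

A {\it necklace} is a nonempty word in $r$ letters, taken up to rotation. The number $\nu_m$ of necklaces of length $m$ satisfies $\nu_m\sim r^m/m$. The {\it free trace algebra} $A$ is the polynomial ring with one variable $t_w$ for each necklace $w$, of degree the length of $w$.

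Let $V$ be the vector space with the letters as a basis. A permutation $\sigma\in\Sy_m$ and a word of length $m$ determine a monomial of $A$, by reading the letters along each cycle of $\sigma$. This identifies $A_m$ with the space of coinvariants
\[
A_m=\big(\C[\Sy_m]\otimes V^{\otimes m}\big)_{\Sy_m},
\]
where $\Sy_m$ acts on its group algebra by conjugation. Let $V_\lambda$ be the irreducible module of a partition $\lambda$, let $\chi^\lambda$ be its character, and let $\ell(\lambda)$ be the number of parts.

\begin{thm}[Procesi \cite{Pr}, Razmyslov \cite{Ra}]\label{fund}
The homomorphism $A\to R$ that sends $t_w$ to the trace of $w$ in generic matrices is surjective. Its kernel $I$ is given by
\[
I_m=\bigoplus_{\lambda\vdash m,\ \ell(\lambda)>n}\big(\End(V_\lambda)\otimes V^{\otimes m}\big)_{\Sy_m}.
\]
\end{thm}

These are the first and second fundamental theorems. Neither gives a minimal list. Procesi asked in \cite{Pr} for an $i^{\text{th}}$ fundamental theorem describing all syzygies, and the question is taken up again in \cite{La}. We address the enumerative form of its minimal version.

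From now on we choose the minimal generators among traces of necklaces. Then $S$ is generated by some of the variables of $A$, and $J=I\cap S$.

\subsection{Earlier Progress}

Let $d(n)$ be the largest degree of a minimal generator, over all $r$. Razmyslov \cite{Ra} proved $d(n)\leq n^2$, and Goel \cite{Go} recently obtained $n^2-2$ for $n\geq3$. Kuzmin \cite{Ku} proved $d(n)\geq n(n+1)/2$ and conjectured equality. General degree bounds for syzygies of invariant rings are in \cite{De}.

Actual counts have been confined to small matrices. Drensky \cite{Dr} gave a presentation for $n=2$. For $n=3$, Abeasis and Pittaluga \cite{AP} found the generators, Benanti and Drensky \cite{BD} found the relations of least degree, and Hoge \cite{Ho} gave a presentation for three matrices. For two $4\times4$ matrices, the generators are in \cite{DS} and the relations are in \cite{EGT}. We know of no earlier asymptotic count of generators or syzygies in degrees of order $n^2$.

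The degree $n^2/4$ is familiar in matrix quantum mechanics. Berenstein and Yan \cite{BY} explain it as the point where the limit shape of Logan--Shepp and Vershik--Kerov \cite{LS,VK} reaches $n$ rows. Section \ref{sec:threshold} is a quantitative form of that observation, with errors small enough to survive the passage to homology.

\subsection{Main Results}

Buchstab's function $\omega$ is defined by $\omega(u)=1/u$ for $1\leq u\leq2$ and
\begin{equation}\label{eq:buch}
u\,\omega(u)=1+\int_1^{u-1}\omega(v)\,dv\qquad(u\geq2).
\end{equation}
Induction on $\lfloor u\rfloor$ gives $\omega\geq\frac12$. For $i\geq1$ and $\alpha>0$ put
\begin{equation}\label{eq:c}
c_i(\alpha)=\alpha\int\frac{\omega(s/x)}{x^2\,y_1\cdots y_{i-1}}\;dx\,dy_1\cdots dy_{i-1}\ \in[0,\infty].
\end{equation}
Here $s=\alpha-x-y_1-\cdots-y_{i-1}$, and the domain of integration is
\[
0<x\leq s\leq 1\leq s+x,\qquad 1\geq y_1\geq\cdots\geq y_{i-1}\geq x .
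\]

\begin{thm}\label{main}
Fix $r\geq2$, $i\geq1$, and a real number $\alpha>0$ that is not an integer. Let $n\to\infty$ with $m\sim\alpha n^2/4$. Then
\[
\frac{e_m}{r^m/m}\longrightarrow\begin{cases}1,&\alpha<1,\\ 0,&\alpha>1,\end{cases}
\qquad\text{and}\qquad
\frac{\beta_{i,m}}{r^m/m}\longrightarrow c_i(\alpha).
\]
The behavior in each range of $\alpha$ is given in Table \ref{ranges}.
\end{thm}

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Range & $c_i(\alpha)$ & $\beta_{i,m}$\\
\hline
$\alpha<1$ & $0$ & $O(r^mn^{-K})$ for every $K$\\
\hline
$1<\alpha<i$ & $\infty$ & between $r^m/m$ and $O(m^ir^m)$\\
\hline
$i<\alpha<i+1$ & positive and finite & $(c_i(\alpha)+o(1))\,r^m/m$\\
\hline
$\alpha>i+1$ & $0$ & $O(r^mn^{-K})$ for every $K$\\
\hline
\end{tabular}
\end{center}
\caption{Minimal $i^{\text{th}}$ syzygies in degree $m\sim\alpha n^2/4$.}\label{ranges}
\end{table}

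For relations the answer has a closed form.

\begin{cor}\label{relations}
If $1<\alpha<2$ and $u=\alpha/(\alpha-1)$, the number of minimal relations of degree $m\sim\alpha n^2/4$ is
\[
\big(u\,\omega(u)-1+o(1)\big)\frac{r^m}{m}.
\]
For $\frac32\leq\alpha<2$ the constant is $-\log(\alpha-1)$.
\end{cor}

\begin{proof}
For $i=1$ the domain in \eqref{eq:c} is $\alpha-1\leq x\leq\alpha/2$. Substituting $v=\alpha/x-1$ gives $c_1(\alpha)=\int_1^{u-1}\omega(v)\,dv$. Now use \eqref{eq:buch}.
\end{proof}

As $\alpha$ approaches $1$, the relations involve products of more and more generators. The proof of the theorem therefore also gives the following.

\begin{cor}\label{unbounded}
Fix $r\geq 2$ and $D\geq1$. For large $n$, the ideal $J$ is not generated by polynomials of ordinary degree at most $D$ in the minimal trace coordinates.
\end{cor}

\begin{rem}
The thresholds in Theorem \ref{main} concern proportions. They are not degree bounds, and we do not prove Kuzmin's conjecture. In fact the two theorems show that, for $r>100$, the exponentially small proportion of necklaces that survives above degree $n^2/4$ supplies almost all of the generators.
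\end{rem}

\section{The Free Trace Algebra and the Degree $n^2/4$}\label{sec:threshold}

Put $M=n^2/4$. Constants may depend on $r$, $i$, $\alpha$ and $\varepsilon$, but not on $n$ or $m$.

\subsection{Counting Trace Identities}

Let $L_k$ be the length of the longest increasing subsequence of a uniformly random element of $\Sy_k$. It is stochastically increasing in $k$. By the Robinson--Schensted correspondence, it has the law of $\ell(\mu)$ when $\mu\vdash k$ has probability $(\dim V_\mu)^2/k!$. We use the following consequence of \cite[Theorems 1 and 2]{DZ}. For each $0<\delta<2$ there is $c>0$ such that, for large $k$,
\begin{equation}\label{eq:ld}
\Prob\big(L_k\geq(2+\delta)\sqrt k\big)\leq e^{-c\sqrt k},\qquad
\Prob\big(L_k\leq(2-\delta)\sqrt k\big)\leq e^{-ck}.
\end{equation}

\begin{prop}\label{threshold}
We have $\dim A_m=O(r^m)$. For each $0<\varepsilon<1$ there is $c>0$ such that, for large $n$,
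\begin{enumerate}
\item[$(i)$] $\dim I_m\leq e^{-\sqrt n}\,r^m$ for all $m\leq(1-\varepsilon)M$;
\item[$(ii)$] $\dim R_m\leq e^{-cm}\,r^m$ for all $m\geq(1+\varepsilon)M$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\rho\vdash m$, let $z_\rho$ be the order of the centralizer of a permutation of type $\rho$. By column orthogonality, $\Prob_\rho(\lambda)=\chi^\lambda(\rho)^2/z_\rho$ is a probability measure on partitions of $m$. Theorem \ref{fund} and the character formula for coinvariants give
\begin{equation}\label{eq:dims}
\begin{aligned}
\dim I_m&=\sum_{\rho\vdash m}r^{\ell(\rho)}\,\Prob_\rho(\ell(\lambda)>n),\\
\dim R_m&=\sum_{\rho\vdash m}r^{\ell(\rho)}\,\Prob_\rho(\ell(\lambda)\leq n).
\end{aligned}
\end{equation}
Write $\rho=\tau\cup(1^{m-j})$, where $\tau\vdash j$ has no part equal to $1$. Then $\ell(\rho)\leq m-j/2$. There are $e^{O(\sqrt j)}$ partitions of $j$, so for every $j_0\geq 0$,
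\begin{equation}\label{eq:tail}
\sum_{\rho:\ j\geq j_0}r^{\ell(\rho)}=O\big(2^{-j_0/4}\,r^m\big).
\end{equation}
The case $j_0=0$ bounds $\dim A_m$.

We claim that
\begin{equation}\label{eq:compare}
\begin{aligned}
\Prob_\rho(\ell(\lambda)>n)&\leq\binom mj\Prob(L_{m-j}>n-j),\\
\Prob_\rho(\ell(\lambda)\leq n)&\leq\binom mj\Prob(L_{m-j}\leq n).
\end{aligned}
\end{equation}
We use the inner product on symmetric functions for which the Schur functions $s_\lambda$ are orthonormal. The power sums $p_\sigma$ are then orthogonal, with $\|p_\sigma\|^2=z_\sigma$. The class of type $\tau\cup\sigma$ in $\Sy_m$ contains the product of the classes of types $\tau$ and $\sigma$. Hence $z_{\tau\cup\sigma}\leq\binom mj z_\tau z_\sigma$, and so
\[
\|p_\tau h\|^2\leq\binom mj z_\tau\|h\|^2
\]
for every $h$ of degree $m-j$. Now
\[
\sum_\lambda\chi^\lambda(\rho)s_\lambda=p_\rho=p_\tau\sum_{\mu\vdash m-j}(\dim V_\mu)\,s_\mu .
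\]
If $s_\lambda$ occurs in $p_\tau s_\mu$, then $\lambda\supseteq\mu$, so $\ell(\mu)\leq\ell(\lambda)\leq\ell(\mu)+j$. Let $h$ be the part of the last sum with $\ell(\mu)>n-j$. Then $p_\rho$ and $p_\tau h$ have the same projection to the span of the $s_\lambda$ with $\ell(\lambda)>n$. Since $\|h\|^2=(m-j)!\,\Prob(L_{m-j}>n-j)$ and $z_\rho=z_\tau(m-j)!$, the first inequality in \eqref{eq:compare} follows. For the second, let $h$ be the part with $\ell(\mu)\leq n$.

To prove $(i)$, take $j_0=n^{2/3}$. For $j<j_0$ the binomial coefficient is $e^{o(n)}$. By \eqref{eq:ld} with $k=\lfloor(1-\varepsilon)M\rfloor$, we have $\Prob(L_{m-j}>n-j)\leq e^{-c'n}$ for some $c'>0$. Now \eqref{eq:dims}, \eqref{eq:tail} and \eqref{eq:compare} give $(i)$.

To prove $(ii)$, choose $0<\eta_0<\frac12$ with $(1-\eta_0)(1+\varepsilon)>1$. By \eqref{eq:ld}, there is $c'>0$ with $\Prob(L_{m-j}\leq n)\leq e^{-c'm}$ for all $j\leq\eta_0m$. Choose $0<\eta\leq\eta_0$ so small that $\binom mj\leq e^{c'm/2}$ for $j\leq\eta m$, and take $j_0=\eta m$.
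\end{proof}

\subsection{Counting Generators}

The space $E_m$ is the quotient of $(A_+/A_+^2)_m$ by the image of $I_m$. It is also a quotient of $R_m$. Hence, for large $n$,
\begin{equation}\label{eq:gens}
\begin{aligned}
e_m&\geq\nu_m-e^{-\sqrt n}r^m&&\text{if }1\leq m\leq(1-\varepsilon)M,\\
e_m&\leq\nu_m&&\text{for all }m,\\
e_m&\leq e^{-cm}r^m&&\text{if }m\geq(1+\varepsilon)M.
\end{aligned}
\end{equation}
This proves the statement about $e_m$ in Theorem \ref{main}. With \eqref{eq:N}, it also proves the bound $\frac14\log r$ in Theorem \ref{embedding}.

\section{Minimal Syzygies and Reductions}\label{sec:syz}

In this section $m\sim\alpha M$. For a small $\varepsilon>0$ we write $a=(1-\varepsilon)M$ and $b=(1+\varepsilon)M$.

\begin{defn}
A number depending on $n$ is negligible if it is $O(r^mn^{-K})$ for every $K$. A graded space $U$ depending on $n$ is negligible if $\max_{k\leq m}r^{-k}\dim U_k=O(n^{-K})$ for every $K$.
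\end{defn}

For a graded $S$-module $U$ we abbreviate $\Tor_i^S(U,\C)$ to $\Tor_i(U)$. By the Koszul complex, this is a subquotient of $\Lambda^iE\otimes U$. Since $e_k\leq r^k$ and $m=O(n^2)$, the space $\Tor_i(U)$ is negligible whenever $U$ is.

By Proposition \ref{threshold}, the spaces $J_{\leq a}$, $R_{>b}$ and $E_{>b}$ are negligible. Three of the estimates in Table \ref{ranges} follow at once.
\begin{itemize}
\item For every $\alpha$ we have $\beta_{i,m}\leq\dim(\Lambda^iE\otimes R)_m=O(m^ir^m)$.
\item If $\alpha>i+1$, we may assume $m>(i+1)b$. Each basis tensor of $(\Lambda^iE\otimes R)_m$ then has a factor of degree greater than $b$, so $\beta_{i,m}$ is negligible.
\item If $\alpha<1$, we may assume $m\leq a$. Then $\beta_{i,m}=\dim\Tor_{i-1}(J)_m$ is negligible.
\end{itemize}
In the last two cases the domain in \eqref{eq:c} is empty, so $c_i(\alpha)=0$. Assume from now on that $1<\alpha<i+1$.

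\subsection{First Reduction: Truncated Polynomial Rings}

Let $T_a=S/S_{>a}$ and $T_b=S/S_{>b}$.

\begin{lem}\label{sandwich}
Up to negligible errors, the following hold.
\begin{enumerate}
\item[$(i)$] $\beta_{i,m}$ is at least the rank of $\Tor_i(T_b)_m\to\Tor_i(T_a)_m$.
\item[$(ii)$] If $m>ib$, then $\beta_{i,m}\leq\dim\Tor_i(T_b)_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $J'=J_{>a}+S_{>b}$ and $R'=S/J'$. As graded spaces, $J/J_{>a}\cong J_{\leq a}$ and $J'/J_{>a}\cong R_{>b}$. Both are negligible. By the long exact sequences, $\beta_{i,m}$ differs negligibly from $\dim\Tor_i(R')_m$.

The map $T_b\to T_a$ factors through $R'$, which proves $(i)$.

For $(ii)$, put $U=J'/S_{>b}$ and use the exact sequence
\[
\Tor_i(T_b)\longrightarrow\Tor_i(R')\longrightarrow\Tor_{i-1}(U).
\]
The module $U$ vanishes above degree $b$, and $\dim U_k=O(r^k)$. If $m>ib$, each basis tensor of $(\Lambda^{i-1}E\otimes U)_m$ has a factor in $E_{>b}$. So the last term is negligible in degree $m$.
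\end{proof}

\subsection{Second Reduction: Counting Monomials}

Number the variables $t_1,t_2,\dots$ of $S$ in order of weakly decreasing degree. For a monomial $u$, let $\max(u)$ be the largest index of a variable dividing $u$. A monomial ideal $\mathfrak a$ is {\it stable} if $u\in\mathfrak a$ implies $t_p\,u/t_{\max(u)}\in\mathfrak a$ for all $p<\max(u)$.

By Eliahou and Kervaire \cite{EK}, if $\mathfrak a$ is stable then $\Tor_i(S/\mathfrak a)$ has a basis indexed by the {\it symbols}
\[
(u;\ p_1<\cdots<p_{i-1}),\qquad p_{i-1}<\max(u),
\]
where $u$ is a minimal monomial generator of $\mathfrak a$. The basis element has multidegree $u\,t_{p_1}\cdots t_{p_{i-1}}$.

The ideal $S_{>b}$ is stable. Given one of its symbols of degree $m$, let $x_1M\geq\cdots\geq x_kM$ be the degrees of the factors of $u$, and let $y_lM$ be the degree of $t_{p_l}$. Then $y_1\geq\cdots\geq y_{i-1}\geq x_k$. Minimality of $u$ means that
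\[
x_1+\cdots+x_{k-1}\leq1+\varepsilon<x_1+\cdots+x_k .
\]
For $k\geq2$, let $\Delta_k$ be the limiting region in the hyperplane $\sum x_l+\sum y_l=\alpha$, given by
\begin{gather*}
x_1\geq\cdots\geq x_k>0,\qquad 1\geq y_1\geq\cdots\geq y_{i-1}\geq x_k,\\
x_1+\cdots+x_{k-1}\leq1\leq x_1+\cdots+x_k .
\end{gather*}
On a hyperplane with fixed coordinate sum, $d\mu$ denotes Lebesgue measure in all the coordinates but one.

\begin{lem}\label{integral}
We have
\[
c_i(\alpha)=\alpha\sum_{k\geq2}\int_{\Delta_k}\frac{d\mu}{x_1\cdots x_k\,y_1\cdots y_{i-1}} .
\]
This is positive and finite for $i<\alpha<i+1$, and infinite for $1<\alpha<i$.
\end{lem}

\begin{proof}
For $u>1$ let
\[
f(u)=\sum_{l\geq1}\frac1{l!}\int_{\substack{v_1+\cdots+v_l=u\\ v_1,\dots,v_l\geq1}}\frac{d\mu}{v_1\cdots v_l},
\]
where the first term is $1/u$. Multiply by $u=v_1+\cdots+v_l$ and use symmetry. This shows that $f$ satisfies \eqref{eq:buch}, so $f=\omega$.

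Now fix $x=x_k$ and $s=x_1+\cdots+x_{k-1}$. By scaling, the integral of $1/(x_1\cdots x_{k-1})$ over $x_1\geq\cdots\geq x_{k-1}\geq x$, summed over $k$, equals $\omega(s/x)/x$. This gives \eqref{eq:c}.

Suppose $i<\alpha<i+1$. On the domain of \eqref{eq:c} we have $x\geq\alpha-i$, so the integral is finite. The domain has interior points near $x=s=y_l=\alpha/(i+1)$, so the integral is positive.

Suppose $1<\alpha<i$. For small $x$ and $1-x\leq s\leq1$, the sum of the $y_l$ is close to $\alpha-1$, which lies in $(0,i-1)$. The measure of the admissible $y$ is therefore bounded below. The integrand is at least $1/(2x^2)$. So $c_i(\alpha)$ is at least a positive multiple of $\int_0^{x_0}dx/x$ for some $x_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first count symbols. Fix $k$ and consider tuples $(x,y)$ whose coordinates are bounded away from $0$. The number of symbols with a given tuple is at most $\prod e_{x_lM}\prod e_{y_lM}$. Equality holds if the coordinates are distinct and satisfy the inequalities for a symbol. By \eqref{eq:gens}, this product is at most
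\begin{equation}\label{eq:weight}
\frac{(1+o(1))\,r^m}{M^{k+i-1}\,x_1\cdots x_k\,y_1\cdots y_{i-1}},
\end{equation}
and it has this form when all coordinates are at most $1-\varepsilon$. The tuples lie on a lattice of mesh $1/M$ in a hyperplane of dimension $k+i-2$. So the sum of \eqref{eq:weight} over a region, divided by $r^m/m$, is a Riemann sum for the corresponding part of the integral in Lemma \ref{integral}.

{\it Lower bound.} Take finitely many $k$. For each, take a finite union of closed boxes in the interior of $\Delta_k$ on which the coordinates are distinct and no subset of them has sum $1$. For small $\varepsilon$, every subset sum on these boxes avoids $[1-2\varepsilon,1+2\varepsilon]$.

Let $v$ be the multidegree of a symbol counted by the Riemann sums for these boxes. No divisor of $v$ has degree in $(a,b]$. So the map between the Koszul complexes of $T_b$ and $T_a$ is an isomorphism in multidegree $v$. By Lemma \ref{sandwich}$(i)$, the lower limit of $m\beta_{i,m}/r^m$ is at least $\alpha$ times the integral over the boxes. Such boxes exhaust each $\Delta_k$ up to a null set. Hence
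\[
\liminf\frac{m\beta_{i,m}}{r^m}\geq c_i(\alpha).
\]
This settles the case $1<\alpha<i$.

{\it Upper bound.} Let $i<\alpha<i+1$ and $\varepsilon<(\alpha-i)/(3i)$. By Lemma \ref{sandwich}$(ii)$, it suffices to count all the symbols of degree $m$ for $S_{>b}$.

The number of monomials of degree $m$ with a factor of degree greater than $b$ is negligible. Each is the multidegree of at most $m^{i-1}$ symbols, so we may discard these symbols. For the others all coordinates are at most $1+\varepsilon$, and
\[
\frac mM=(x_1+\cdots+x_{k-1})+\sum y_l+x_k\leq i(1+\varepsilon)+x_k .
\]
Thus $x_k\geq(\alpha-i)/2$ for large $n$, and $k$ is bounded. The case $k=1$ cannot occur, since it would give $m\leq ib$.

By \eqref{eq:weight}, the upper limit of $m\beta_{i,m}/r^m$ is at most the expression in Lemma \ref{integral}, with $1$ replaced by $1+\varepsilon$ in the definition of $\Delta_k$. As $\varepsilon\to0$, this tends to $c_i(\alpha)$ by bounded convergence.
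\end{proof}

\begin{proof}[Proof of Corollary \ref{unbounded}]
Choose $1<\alpha<1+1/D$ and put $m=\lfloor\alpha M\rfloor$. Choose $\varepsilon<\alpha-1$ with
\[
\alpha-1+\varepsilon<\frac{\alpha}{D+1}<1-\varepsilon .
\]
Let $U\subset S_m$ be spanned by the monomials with exactly $D+1$ factors, each of degree greater than $m-a$. By \eqref{eq:gens}, $\dim U\geq c\,r^m/m$ for some $c>0$. Let $\pi:S_m\to U$ be the coordinate projection.

Since $\dim R_m$ is negligible, $\pi(J_m)$ has negligible codimension in $U$. On the other hand, $\pi$ kills all multiples of a variable of degree at most $m-a$. Any other variable multiplies $J$ into degree $m$ only from a degree less than $a$. So $\pi((S_+J)_m)$ has negligible dimension.

Suppose $J$ were generated by polynomials of ordinary degree at most $D$. Their homogeneous components of degree $m$ would span $J_m$ modulo $S_+J$. But $\pi$ kills these components. This is a contradiction for large $n$.
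\end{proof}

\section{Spin Generators and Reductions}\label{sec:spin}

We now vary both the size of the matrices and the set of letters. Write $R(k,\A)$ for the invariants of $k\times k$ matrices indexed by a finite alphabet $\A$, and write $E(k,\A)$ for its space of minimal generators. Let $V_\A$ be the vector space with basis $\A$. Padding with zeros shows that $\dim E(k,\A)$ is weakly increasing in $k$ and in $\A$.

\subsection{Generators from Long Cycles}

Let $H\subset\C^m$ be the hyperplane of vectors with coordinate sum $0$, and let $\Cl$ be its Clifford algebra, with $v^2=(v,v)$. The unit vectors along the roots of $\Sy_m$ generate a double cover $\tS_m\subset\Cl$ of $\Sy_m$. A {\it spin module} is a module for $\tS_m$ on which $-1$ acts as $-1$. We use three standard facts; see \cite{HH,St}.

\begin{enumerate}
\item[(S1)] (Schur.) Up to tensoring with the sign character, the irreducible spin modules $W_\mu$ are indexed by the partitions $\mu$ of $m$ into distinct parts. We have
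\[
\dim W_\mu=2^{\lfloor(m-\ell(\mu))/2\rfloor}\frac{m!}{\prod_p\mu_p!}\prod_{p<q}\frac{\mu_p-\mu_q}{\mu_p+\mu_q}.
\]
If $m-\ell(\mu)$ is odd, then $W_\mu$ stays irreducible on the preimage of the alternating group.

\item[(S2)] (Stembridge \cite[Theorem 9.3]{St}.) The $\Sy_m$-module $\Cl\otimes W_\mu$ contains $V_\lambda$ only if $s_\lambda$ occurs in Schur's function $Q_\mu$. In particular $\lambda_1\leq\mu_1$.

\item[(S3)] (Schur, Morris.) If $\rho$ has odd parts, the character of $W_\mu$ at an element of cycle type $\rho$ is a nonzero multiple of the coefficient of $p_\rho$ in $Q_\mu$. For odd $l$, the derivative $\partial Q_\mu/\partial p_l$ is a combination, with nonzero coefficients, of the $Q_\kappa$ obtained by removing an $l$-bar from $\mu$. To remove an $l$-bar is either to subtract $l$ from one part, leaving distinct nonnegative parts, or to delete two parts whose sum is $l$.
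\end{enumerate}

The parity automorphism shows that $\Cl$ is isomorphic to its twist by the sign character. So (S2) also gives $\ell(\lambda)\leq\mu_1$, and it holds for either choice of double cover.

From now on let $k\equiv3\pmod4$, let $m=k(k+1)/2$, and let
\[
\phi:\tS_m\to\mathrm{GL}(W),\qquad W=W_{(k,k-1,\dots,1)}.
\]
Then $m$ is even and $m-k$ is odd. The group $\Sy_m$ acts on $\End(W)$ by conjugation. Put
\[
B(\A)=\big(\End(W)\otimes V_\A^{\otimes m}\big)_{\Sy_m}.
\]
For $\gamma\in\tS_m$ and a word $w:\{1,\dots,m\}\to\A$, let $[\gamma,w]$ be the class of $\phi(\gamma)\otimes w$. Let $\cyc(\gamma)$ be the number of cycles of the underlying permutation. Let $F_j(\A)$ be the span of the $[\gamma,w]$ for which $\cyc(\gamma)$ is odd and at most $j$.

By (S1) and Burnside's theorem, the lifts of even permutations span $\End(W)$. Hence so do the lifts of odd permutations. As $m$ is even, these are the elements with an odd number of cycles. Thus $F_m(\A)=B(\A)$, and
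\begin{equation}\label{eq:B}
\dim F_m(\A)=\frac1{m!}\sum_{\sigma\in\Sy_m}|\tr\phi(\tilde\sigma)|^2\,|\A|^{\cyc(\sigma)}\geq\frac{(\dim W)^2}{m!}\,|\A|^m,
\end{equation}
where $\tilde\sigma$ is either lift of $\sigma$. By (S1),
\[
\dim W=2^{(m-k-1)/2}\,m!\prod_{p=1}^k\frac{(p-1)!}{(2p-1)!}.
\]
The logarithm of the $p^{\text{th}}$ factor is $-p\log p+p-2p\log2+O(\log 2p)$. Stirling's formula now gives
\begin{equation}\label{eq:W}
\log\frac{(\dim W)^2}{m!}=k^2\log\frac e4+O(k\log k).
\end{equation}

The link with matrix invariants is the following.

\begin{prop}\label{spin}
There is a surjection $E(k,\A)_m\to F_1(\A)$ that preserves the degree in each letter.
\end{prop}

\begin{proof}
Fix an orthonormal basis $h_1,\dots,h_{m-1}$ of $H$. For $x\in\Cl$, let $\tp(x)$ be the coefficient of $h_1\cdots h_{m-1}$ in $x$.

A lift $\tilde\sigma$ is, up to sign, a product of $m-\cyc(\sigma)$ linearly independent vectors. So $\tp(\tilde\sigma)\neq0$ exactly when $\sigma$ is an $m$-cycle. Conjugation by a unit vector acts on $H$ as the negative of a reflection, which has determinant $(-1)^m=1$. So $\tp$ is invariant under conjugation by $\tS_m$.

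Define a linear map
\[
\theta:\C[\Sy_m]\to\End(W),\qquad\theta(\sigma)=\tp(\tilde\sigma)\,\phi(\tilde\sigma).
\]
It does not depend on the choice of lifts, and it commutes with conjugation. For $z\in\C[\Sy_m]$ and $\xi\in W$ we have
\[
\theta(z)\xi=(\tp\otimes\,\mathrm{id})\big(z\cdot(1\otimes\xi)\big),
\]
where $z$ acts on $\Cl\otimes W$. By (S2), $\theta$ kills the blocks $\End(V_\lambda)$ with $\ell(\lambda)>k$.

Thus $\theta\otimes\mathrm{id}$ induces a map from the degree $m$ part of the free trace algebra on $\A$ onto $F_1(\A)$. By Theorem \ref{fund}, it kills the identities of $k\times k$ matrices. It also kills every product of two or more traces. So it factors through $E(k,\A)_m$.
\end{proof}

\begin{rem}
The staircase is the largest partition into distinct parts of size at most $k$, which accounts for Kuzmin's degree $k(k+1)/2$. For $k=3$ we have $\dim W=4$, and $\dim\mathfrak{sl}(W)=15$ is the number of multilinear generators of degree $6$ in \cite{AP,La}. The description of generators by long cycles goes back to Razmyslov and Formanek; see \cite{Go}. The support property of $\tp$ is the classical one for the difference of the half-spin characters, used for Weyl groups in \cite{CT}.
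\end{rem}

It remains to pass from $F_m$, which is large by \eqref{eq:B}, to $F_1$. We must do this while keeping the number of letters bounded.

\subsection{First Reduction: The Number of Cycles}

\begin{lem}\label{fewcycles}
Every irreducible spin character of $\tS_j$ is nonzero on some cycle type that has at most $3\sqrt j$ parts, all of them odd.
\end{lem}

\begin{proof}
Let $\mu$ be a nonempty partition into distinct parts. We choose an odd $l$ for which $\mu$ has exactly one $l$-bar.
\begin{itemize}
\item If both parities occur, let $l$ be the sum of the largest odd part and the largest even part. Removing the bar deletes these two parts.
\item If all parts are odd, let $l=\mu_1$. Removing the bar deletes $\mu_1$.
\item If all parts are even, let $l=\mu_1-1$. Removing the bar replaces $\mu_1$ by $1$.
\end{itemize}
By (S3), $\partial Q_\mu/\partial p_l$ is a nonzero multiple of a single $Q_\kappa$. Repeat with $\kappa$. The third case never occurs twice in a row, so we reach a nonzero constant after at most $2\ell(\mu)$ steps. The chosen values of $l$ therefore form a type $\rho$ such that $p_\rho$ occurs in $Q_\mu$. Finally, $2\ell(\mu)\leq2\sqrt{2j}<3\sqrt j$ for $\mu\vdash j$.
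\end{proof}

A permutation of odd order has a unique lift of odd order, which we call its {\it canonical lift}. Canonical lifts are compatible with conjugation in $\tS_m$.

We also use an elementary observation. Suppose a set $Y$ meets each cycle of $\sigma$ exactly once, and $\pi$ is a permutation of $Y$. Then the cycles of $\pi\sigma$ correspond bijectively to the cycles of $\pi$ on $Y$.

\begin{lem}\label{root}
Let $\A'=\{x':x\in\A\}$ be a disjoint copy of $\A$, and let $j'=3\sqrt{|\A|\,j}$. Then $\dim F_j(\A)\leq\dim F_{j'}(\A\sqcup\A')$.
\end{lem}

\begin{proof}
Let $Y\subset\{1,\dots,m\}$, and let $\rho$ be a partition of $|Y|$ into odd parts. Let $K_{Y,\rho}$ be the sum of the canonical lifts of the permutations of $Y$ of type $\rho$. This is a class sum in the double cover of the symmetric group of $Y$.

By Lemma \ref{fewcycles}, a generic combination
\[
K_Y=\sum_{\ell(\rho)\leq3\sqrt{|Y|}}c_\rho K_{Y,\rho}
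\]
acts by a nonzero scalar on every irreducible spin module of that group. Hence $\phi(K_Y)$ is invertible. We choose the coefficients to depend only on $\rho$, and we put $K_\emptyset=1$. Then $\gamma K_Y\gamma^{-1}=K_{\gamma(Y)}$ for all $\gamma\in\tS_m$. So for each $x\in\A$ the rule
\[
[\gamma,w]\longmapsto[K_{w^{-1}(x')}\,\gamma,\ w]
\]
defines a linear automorphism of $B(\A\sqcup\A')$. Let $\Theta$ be the composite of these automorphisms.

Let $U$ be the span of the $[\gamma,w]$ for which $\cyc(\gamma)$ is odd and at most $j$, and each cycle carries exactly one primed letter. Erasing the primes maps $U$ onto $F_j(\A)$. By the observation above, $\Theta$ sends such a $[\gamma,w]$ to a combination of terms with at most
\[
\sum_{x\in\A}3\sqrt{|w^{-1}(x')|}\leq j'
\]
cycles. The number of cycles stays odd, because we multiply by even permutations. So $\Theta$ embeds $U$ in $F_{j'}(\A\sqcup\A')$.
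\end{proof}

The remaining cycles can be joined by giving each its own letter. Let $E^{(j)}(k,\A)$ be the part of $E(k,\A\sqcup\{y_1,\dots,y_j\})$ that has degree $1$ in each of the new letters $y_p$.

\begin{lem}\label{join}
For every $j_0\geq1$,
\[
\dim F_{j_0}(\A)\leq\sum_{1\leq j\leq j_0}|\A|^j\dim E^{(j)}(k,\A).
\]
\end{lem}

\begin{proof}
For odd $j\leq j_0$, let $U_j$ be the span of the $[\gamma,w]$ with exactly $j$ cycles in which $y_1,\dots,y_j$ occur once each, on different cycles. The $|\A|^j$ substitutions of letters of $\A$ for the $y_p$ map $U_j$ to $B(\A)$. Their images, over all $j$, span $F_{j_0}(\A)$.

Let $\pi_w$ be the canonical lift of the $j$-cycle that runs through the positions of $y_1,\dots,y_j$ in this order. The rule $[\gamma,w]\mapsto[\pi_w\gamma,w]$ is an automorphism of the part of $B(\A\sqcup\{y_1,\dots,y_j\})$ of degree $1$ in each $y_p$. It carries $U_j$ into $F_1$. By Proposition \ref{spin}, $\dim U_j\leq\dim E^{(j)}(k,\A)$.
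\end{proof}

\subsection{Second Reduction: The Number of Letters}

We remove the letters $y_p$ by enlarging the matrices slightly.

\begin{lem}\label{encode}
Let $h\geq1$ and $j\leq 2^h$. Then
\[
\dim E^{(j)}(k,\A)\leq\dim E\big(k+jh,\ \A\sqcup\{z,z_0,z_1\}\big).
\]
\end{lem}

\begin{proof}
Choose distinct words $u_1,\dots,u_j$, each consisting of $z$ followed by $h$ letters from $\{z_0,z_1\}$. Write
\[
\C^{k+jh}=\C^k\oplus\bigoplus_{p\leq j,\ l\leq h}\C_{p,l},
\]
where each $\C_{p,l}$ is a copy of $\C$. Given a vector $v_p$ and a covector $\xi_p$ on $\C^k$, form the chain of maps
\[
\C^k\xleftarrow{\ v_p\ }\C_{p,1}\xleftarrow{\ 1\ }\cdots\xleftarrow{\ 1\ }\C_{p,h}\xleftarrow{\ \xi_p\ }\C^k .
\]
Label its $h+1$ arrows, from left to right, by the letters of $u_p$. Let each of $z,z_0,z_1$ act as the sum of all arrows with that label. Let the letters of $\A$ act by generic matrices on $\C^k$ and by zero on the other summands. Then $u_p$ acts as $v_p\xi_p$ on $\C^k$ and as zero on the other summands.

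Let $\overline R$ be the image of $R(k,\A\sqcup\{y_1,\dots,y_j\})$ under the substitution $y_p=v_p\xi_p$, with $v_p$ and $\xi_p$ generic. Matrices of rank one span all matrices. So this substitution is injective on invariants of degree at most $1$ in each $y_p$. Hence $E^{(j)}(k,\A)$ is a graded summand of $\overline R_+/\overline R_+^2$.

The trace of a nonempty word in the large matrices is a sum over closed paths. A closed path that enters a chain runs through all of it, so this trace lies in $\overline R_+$. We obtain a linear map
\[
E\big(k+jh,\A\sqcup\{z,z_0,z_1\}\big)\longrightarrow\overline R_+/\overline R_+^2 .
\]
It is surjective, since the trace of any word in $\A$ and the $y_p$ is the image of the trace of the same word with $u_p$ in place of $y_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
The bound $\frac14\log r$ was proved in Section \ref{sec:threshold}. It is at least $\frac12\log(r/10)$ when $r\leq100$. So assume $r>100$, and put $q=\lfloor(r-3)/4\rfloor$.

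Choose $k\equiv3\pmod4$ with $k=n-n^{2/3}+O(1)$. Start from an alphabet of size $q$, and apply Lemma \ref{root} twice to $F_m$. We obtain an alphabet $\A$ of size $4q$ and a number $j_0=O(m^{1/4})=O(\sqrt n)$. By \eqref{eq:B} and \eqref{eq:W},
\[
\log\dim F_{j_0}(\A)\geq\frac{n^2}2\log\frac{e^2q}{16}-o(n^2).
\]
By Lemma \ref{join}, the same estimate holds for $\log\dim E^{(j)}(k,\A)$ for some $j\leq j_0$.

Now apply Lemma \ref{encode} with $h=O(\log n)$. It uses $4q+3\leq r$ letters. It uses matrices of size $k+O(\sqrt n\log n)$, which is at most $n$ for large $n$. By monotonicity and \eqref{eq:N},
\[
\liminf_{n\to\infty}\frac{\log N_r(n)}{n^2}\geq\frac12\log\frac{e^2q}{16}\geq\frac12\log\frac{e^2(r-6)}{64}\geq\frac12\log\frac r{10}.
\]
This completes the proof.
\end{proof}

\end{document}
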